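# Microlocal categories over the Novikov field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the holonomic part of Ike–Kuwagaki's microlocal category of a cotangent bundle after the Novikov variable is inverted. Objects with possibly singular and non-exact Lagrangian support form the category of constructible sheaves over the Novikov field. Compactly supported objects correspond to local systems. In particular, every finite-dimensional representation of the fundamental group over this field is carried by a compact subanalytic Lagrangian set. We also disprove Ike–Kuwagaki's conjecture comparing smooth and holonomic objects, and prove a corrected version for cotangent bundles.

## 1. Introduction

### 1.1 Background: two sheaf models for Lagrangian branes

There are two ways to attach a sheaf to a Lagrangian brane in $T^*M$. Nadler and Zaslow [NZ, Nad] use constructible sheaves on $M$, which see a brane only through its conic limit. Tamarkin [Tam] uses sheaves on $M\times\mathbb R_t$, which remember the shape of the brane and its action.

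Ike and Kuwagaki [IK] study Tamarkin's sheaves equivariantly for the translations of $\mathbb R_t$. Their category $\mu(T^*M)$ is linear over the Novikov ring $\Lambda_0$ and contains quantizations of non-exact branes. They propose it as a step towards unifying the two approaches. They conjecture that it receives the Fukaya category [IK, Conjecture 1.3]. They also conjecture that, over the Novikov field $\Lambda$, every holonomic object is isomorphic to one with embedded smooth support [IK, §6.1].

Several results are close to ours. Kuwagaki [Kuw] identifies $\mu(T^*M)$, up to almost isomorphism, with sheaves of derived complete $\Lambda_0$-modules. Shende [She] uses Floer theory over $\Lambda$ to pass from compact non-exact branes to microsheaves. In the non-equivariant category, Guillermou, Viterbo and Zhang [GVZ] approximate sheaves with bounded microsupport by iterated cones of wrapped fibers. Their idea of cutting a sheaf into nearly constant pieces underlies Section 3.

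### 1.2 Results

Let $M$ be a closed connected real analytic manifold of dimension $n$. We call an object of $\mu(T^*M)$ *holonomic* if its microsupport lies in an end-conic subanalytic isotropic set and its stalks are finite over $\Lambda$ (Definition 2.3). The set need not be smooth or exact. Write $\mu^{\mathrm{hol}}(T^*M)$ for the category of these objects.

**Theorem 1.1** (Constructible sheaves, §4). *There is a canonical equivalence*
$$\Psi\colon \mu^{\mathrm{hol}}(T^*M)\otimes_{\Lambda_0}\Lambda\xrightarrow{\ \sim\ }\mathrm{Sh}_{\mathbb R\text{-}c}(M;\Lambda).$$
*In particular, two holonomic objects $E,F$ are at finite interleaving distance if and only if $\Psi E\cong\Psi F$.*

So the Nadler–Zaslow model is the generic fiber of the Ike–Kuwagaki model. Non-exactness survives in the coefficients, as the next theorem shows. Let $\mathrm{Loc}(M;\Lambda)$ be the category of bounded complexes whose cohomology sheaves are local systems of finite rank.

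**Theorem 1.2** (Compact objects, §5). *The functor $\Psi$ identifies the holonomic objects with compact microsupport, taken over $\Lambda$, with $\mathrm{Loc}(M;\Lambda)$. In particular, every representation $\pi_1(M)\to GL_r(\Lambda)$ comes from an object whose microsupport lies in a compact subanalytic isotropic set.*

These sets play the role of spectral curves on an arbitrary closed manifold. Their construction follows the picture of Katzarkov–Noll–Pandit–Simpson [KNPS], in which a spectral cover is the differential of an equivariant map to a building.

Finally, call an object *smooth* if its microsupport lies in a properly embedded $C^\infty$ Lagrangian submanifold. In [IK, §5.1] all such submanifolds are assumed end-conic.

**Theorem 1.3** (Smooth and holonomic objects, §6).

1. *Let $n\ge2$. There is a holonomic object which, over $\Lambda$, is not in the thick subcategory generated by the smooth objects with end-conic Lagrangians. Hence the conjecture of [IK, §6.1] is false.*
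2. *Over $\Lambda$, every holonomic object is an iterated cone of shifts of rank one quantizations of properly embedded exact Lagrangian graphs, whose ends need not be conic.*

**Remark 1.4.** These results fall short of [IK, Conjecture 1.3]. We make no comparison with non-exact Floer theory, and we treat only cotangent bundles. We also impose finiteness on stalks, as in the usual definition of constructibility, whereas [IK] impose it on microstalks. Theorem 1.3(1) does not depend on this choice.

### 1.3 Organization of this paper

Section 2 fixes the categories. Section 3 shows that objects with bounded microsupport are locally constant over $\Lambda$. Sections 4, 5 and 6 prove the three theorems in order.

### Notation

We fix a field $\mathbb K$. The ring $\Lambda_0$ consists of the series $\sum a_iT^{c_i}$ with $a_i\in\mathbb K$ and $0\le c_i\to\infty$. Its fraction field is $\Lambda=\Lambda_0[T^{-1}]$, and $\mathrm{val}$ denotes the lowest exponent.

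Categories are stable $\infty$-categories and functors are derived. We write $\mathrm{SS}$ for the microsupport and use the estimates of [KS] for unbounded complexes (see [RS]). We fix a Riemannian metric on $M$ and put $D_R=\{|\xi|\le R\}\subset T^*M$. The same symbol is used for a submanifold with the induced metric.

## 2. Equivariant sheaves and the Novikov field

### 2.1 The microlocal category

For a manifold $N$, consider sheaves on $N\times\mathbb R_t$ that are equivariant for translation by the discrete group $\mathbb R$. The category $\mu(T^*N)$ is their quotient by the sheaves with $\mathrm{SS}\subset\{\tau\le0\}$. This is the category without doubling variable of [IK, §3.5]. Put
$$\mu\mathrm{supp}(E)=\overline{\{(x,\xi/\tau)\mid (x,t;\xi,\tau)\in\mathrm{SS}(E),\ \tau>0\}}\subset T^*N .$$
An object vanishes exactly when this set is empty.

Let $\mathcal N=\mu(\mathrm{pt})$, with unit $\mathbf 1=\bigoplus_{c\in\mathbb R}\mathbb K_{t\ge c}$. We use the following facts.

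* The category $\mu(T^*N)$ is the category of sheaves on $N$ with values in $\mathcal N$ [IK, §2.6]. So we have stalks $E_x\in\mathcal N$, pullbacks, proper pushforwards, and objects $G\otimes A$ for $G\in\mathrm{Sh}(N)$ and $A\in\mathcal N$.
* The category is $\Lambda_0$-linear. The element $T^a$ acts by the natural map from $E$ to its translate by $a$, followed by the equivariant structure [IK, §2.5].
* We have $H^0\mathrm{End}(\mathbf 1)=\Lambda_0$. The only other cohomology is in degree $1$, and it is killed by every $T^a$ with $a>0$. The functor $\mathrm{Hom}(\mathbf 1,-)$ sends $\mathcal N$ to derived complete $\Lambda_0$-modules. It is fully faithful up to modules killed by every such $T^a$ [Kuw].

### 2.2 Inverting $T$

An object is *torsion* if some $T^a$ acts on it by zero. Torsion objects form a thick subcategory containing the cones of all the maps $T^a$. The quotient $\mu(T^*N)_\Lambda$ therefore has morphism groups $H^i\mathrm{Hom}(E,F)\otimes_{\Lambda_0}\Lambda$.

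We write $E\cong_\Lambda F$ for isomorphism in the quotient. This holds exactly when there are maps in both directions whose two composites are $T^a$ for some $a$. In other words, it means that the interleaving distance of [IK, §8] is finite.

**Definition 2.1.** An object $A\in\mathcal N$ is *finite* if it is $\Lambda$-isomorphic to a finite sum of shifts of $\mathbf 1$.

Since $\mathrm{End}(\mathbf 1)\otimes\Lambda=\Lambda$ is a field, finite objects are closed under cones. The next criterion is not needed below. It relates the definition to the dimension estimates of [IK, §7].

**Lemma 2.2.** *If $\mathrm{Hom}(\mathbf 1,A)$ has bounded cohomology and $\mathrm{Hom}(\mathbf 1,A)\otimes\Lambda$ is finite-dimensional, then $A$ is finite.*

*Proof.* After multiplying by a power of $T$, a basis gives a map from a finite sum of shifts of $\mathbf 1$ to $A$. Let $A'$ be its cone. The finitely many cohomology modules of $\mathrm{Hom}(\mathbf 1,A')$ are derived complete and vanish after inverting $T$. By [Bha], each is killed by a single power of $T$. Hence so is the complex, and then so is $A'$, by almost full faithfulness. ∎

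### 2.3 Holonomic objects

A subset of $T^*M$ is *end-conic* if, outside some $D_R$, it is stable under dilations by factors $\ge1$. A subanalytic set is *isotropic* if the symplectic form vanishes on its smooth part.

**Definition 2.3.** An object $E\in\mu(T^*M)$ is *holonomic* if all its stalks are finite and $\mu\mathrm{supp}(E)$ lies in a closed, end-conic, subanalytic isotropic set.

Holonomic objects are closed under cones. Every morphism over $\Lambda$ is $T^{-a}$ times a morphism over $\Lambda_0$. So they also form a triangulated subcategory of $\mu(T^*M)_\Lambda$.

For an $\mathbb R$-constructible complex $G$ over $\mathbb K$, the object $G\otimes\mathbf 1$ is holonomic, with microsupport contained in $\mathrm{SS}(G)$.

## 3. Objects with bounded microsupport

### 3.1 Homotopy invariance

The first lemma is an equivariant form of the torsion estimate of [Tam, GS, AI]. We include the proof because the interleaving maps must themselves be equivariant.

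**Lemma 3.1.** *Let $G\in\mu(T^*(N\times\mathbb R_s))$, and let $\sigma$ be the coordinate dual to $s$. If $\mu\mathrm{supp}(G)\subset\{|\sigma|\le c\}$, then $G|_{s=0}\cong_\Lambda G|_{s=1}$.*

*Proof.* Let $q\colon N\times\mathbb R_s\to N$ be the projection, and let $\star$ denote convolution in $t$. For a smooth function $f(s)$, put
$$W(f)=q_!\big(G\star\mathbb K_{\{0\le s\le1,\ t\ge f(s)\}}\big)\in\mu(T^*N).$$
An inequality $f\le g$ gives a map $W(f)\to W(g)$. Equivariance identifies $W(f+a)$ with $W(f)$, and then the map for $f\le f+a$ is $T^a$.

Fix $c'>c$, and put $f_0=c's$ and $f_1=c'(1-s)$. We have $f_0\le f_1+c'$ and $f_1\le f_0+c'$. Hence $W(f_0)\cong_\Lambda W(f_1)$.

Restriction to $s=0$ gives a map $W(f_0)\to G|_{s=0}$. Its fiber is $q_!(G'\otimes\mathbb K_{\{0<s\le1\}})$, where $G'$ is the image of $G$ under $t\mapsto t+c's$. Every covector of $G'$ with $\tau>0$ satisfies
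$$\sigma\le-(c'-c)\tau .$$
Every covector of $\mathbb K_{\{0<s\le1\}}$ satisfies $\tau=0$ and $\sigma\le0$. By [KS, Corollary 6.4.5], the displayed inequality also holds for the tensor product, on $\{\tau>0\}$.

The map $q$ is proper on the support, so only covectors with $\sigma=0$ contribute to the pushforward [KS, Proposition 5.4.4]. The fiber therefore has empty $\mu\mathrm{supp}$, and vanishes. Thus $W(f_0)\cong G|_{s=0}$. Symmetrically, $W(f_1)\cong G|_{s=1}$. ∎

We also need an estimate for pullbacks. If $\mu\mathrm{supp}(E)\subset D_R$ and $h$ is a smooth map, then
$$\mu\mathrm{supp}(h^*E)\subset\{h^*\xi\mid|\xi|\le R\}.\tag{3.1}$$
Indeed, by [KS, Corollary 6.4.4], a covector of $h^*E$ with $\tau>0$ is a limit of pullbacks of covectors $(\xi_m,\tau_m)$ of $E$ with $\tau_m\to\tau$. These satisfy $|\xi_m|\le R\tau_m$, so a subsequence converges.

**Proposition 3.2.** *Let $S$ be a Riemannian manifold with a smooth contraction $h\colon S\times[0,1]\to S$ to a point $x$. Assume that all tracks $h(y,\cdot)$ have length at most $\ell$. If $E\in\mu(T^*S)$ has $\mu\mathrm{supp}(E)\subset D_R$, then $E\cong_\Lambda\mathbb K_S\otimes E_x$.*

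*Proof.* Reparametrize each track proportionally to $\int\sqrt{1+|\partial_sh|^2}\,ds$. The new contraction is smooth and has speed at most $1+\ell$. Precomposing with a cutoff in $s$ extends it to $S\times\mathbb R$, still with bounded speed. By (3.1), Lemma 3.1 applies to $h^*E$. ∎

### 3.2 Cutting along a triangulation

**Proposition 3.3.** *Suppose that $\mu\mathrm{supp}(E)\subset Z\cup D_R$, where $Z\subset T^*M$ is closed, conic, subanalytic and isotropic. Then $M$ has a finite subanalytic triangulation such that*
$$E|_S\cong_\Lambda\mathbb K_S\otimes E_{x_S}$$
*for every open simplex $S$, where $x_S\in S$. Consequently, over $\Lambda$, the object $E$ is a finite iterated extension of the objects $\mathbb K_S\otimes E_{x_S}$.*

*Proof.* Choose a $\mu$-stratification of $M$ such that $Z$ lies in the union of the conormal bundles of the strata [KS, §8.3]. We first show that $\mu\mathrm{supp}(E|_A)\subset D_R$ for every stratum $A$.

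Take local coordinates $(x',x'')$ with $A=\{x''=0\}$. Let $(x';\xi',\tau)$ be a covector of $E|_A$ with $\tau>0$, suppressing $t$. By [KS, Corollary 6.4.4], there are covectors $(x_m;\xi_m,\tau_m)$ of $E$ with
$$x_m\to(x',0),\qquad \xi'_m\to\xi',\qquad\tau_m\to\tau,\qquad|x''_m|\,|\xi''_m|\to0 .$$
After passing to a subsequence, one of two cases occurs.

* We have $|\xi_m|\le R\tau_m$ for all $m$. Then $|\xi'|\le R\tau$ in the induced metric.
* All $\xi_m$ are conormal to one stratum $B$. Adding the covectors $(x_m',0;0,-\xi_m'')\in T^*_AM$ shows that $(\xi',0)\in T^*_BM\,\widehat+\,T^*_AM$. The $\mu$-condition gives $\xi'=0$.

Now choose a subanalytic triangulation compatible with the strata, whose defining homeomorphism is an analytic embedding on each open simplex [Hir]. By (3.1), $\mu\mathrm{supp}(E|_S)\subset D_R$ for each open simplex $S$.

Contract $S$ to its barycenter along the images of straight segments. After embedding $M$ analytically in a Euclidean space, the tracks form a bounded, globally subanalytic family of curves. By uniform finiteness [DM], the number of monotonicity intervals of each coordinate on a track is bounded independently of the track. So the lengths are uniformly bounded, and Proposition 3.2 applies.

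Extension by zero is $\Lambda_0$-linear. The last assertion therefore follows from the filtration of $E$ by skeleta. ∎

Every holonomic object satisfies the hypothesis: take for $Z$ the closed cone generated by the conic end of the isotropic set in Definition 2.3.

## 4. Constructible sheaves

### 4.1 The functor $\Psi$

**Definition 4.1.** For $E\in\mu(T^*N)$, let $\Psi E$ be the sheaf of complexes of $\Lambda$-modules associated with the presheaf
$$U\longmapsto\mathrm{Hom}(\mathbb K_U\otimes\mathbf 1,E)[T^{-1}].$$

The functor $\Psi$ is exact and commutes with restriction to open sets. It kills torsion objects, so it is defined on $\mu(T^*N)_\Lambda$.

Sections of a constant $\mathcal N$-valued sheaf over a contractible polyhedron, or over an open ball, are given by its value. In particular, $\Psi(\mathbb K_N\otimes A)$ is constant for every $A\in\mathcal N$.

**Lemma 4.2.** *Let $G$ be an $\mathbb R$-constructible complex over $\mathbb K$, constructible for a given triangulation. Let $U$ be the open star of a simplex $S$, and let $G_S$ be the stalk on $S$. Then the natural map*
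$$G_S\otimes_{\mathbb K}\Lambda\longrightarrow\mathrm{Hom}(\mathbb K_U\otimes\mathbf 1,G\otimes\mathbf 1)[T^{-1}]$$
*is an isomorphism. Moreover, $\Psi(G\otimes\mathbf 1)\cong G\otimes_{\mathbb K}\Lambda$.*

*Proof.* The map comes from $G_S=\mathrm{Hom}(\mathbb K_U,G)$. Both sides are exact in $G$, so we may take for $G$ the constant sheaf on a closed simplex $P$.

If $S\not\subset P$, then $U\cap P$ is empty and both sides vanish. If $S\subset P$, then $U\cap P$ is contractible and both sides are $\Lambda$.

Open stars in subdivisions form a neighborhood basis at every point. So the natural map $G\otimes\Lambda\to\Psi(G\otimes\mathbf 1)$ is an isomorphism on stalks. ∎

### 4.2 The equivalence

*Proof of Theorem 1.1.* Let $\mathcal C\subset\mu(T^*M)_\Lambda$ be the triangulated subcategory generated by the objects $G\otimes\mathbf 1$ with $G$ $\mathbb R$-constructible over $\mathbb K$. Its generators are holonomic. Conversely, Proposition 3.3 and the finiteness of stalks show that every holonomic object lies in $\mathcal C$. Thus $\mathcal C$ is equivalent to $\mu^{\mathrm{hol}}(T^*M)\otimes\Lambda$.

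Any two constructible complexes $G',G$ are constructible for a common triangulation. Then $G'$ is an iterated cone of shifts of the sheaves $\mathbb K_U$, with $U$ an open star. For such $U$, both
$$\mathrm{Hom}(\mathbb K_U\otimes\mathbf 1,G\otimes\mathbf 1)[T^{-1}]\quad\text{and}\quad\mathrm{Hom}(\Lambda_U,G\otimes\Lambda)$$
are $G_S\otimes\Lambda$, the first by Lemma 4.2. The map induced by $\Psi$ is $\Lambda$-linear and is the identity on $G_S$. Hence $\Psi$ is fully faithful on $\mathcal C$.

Its essential image is the triangulated subcategory generated by the sheaves $G\otimes\Lambda$. Every $\mathbb R$-constructible complex over $\Lambda$ is a finite iterated extension of shifts of the sheaves $\Lambda_S$ on open simplices. So the image is $\mathrm{Sh}_{\mathbb R\text{-}c}(M;\Lambda)$.

The statement about interleaving distance follows from §2.2. ∎

## 5. Compact objects and local systems

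If $\mu\mathrm{supp}(E)$ is compact, Proposition 3.2 applied to small balls shows that $\Psi E$ is locally constant. The content of Theorem 1.2 is the converse. Fix a local system $V$ of $r$-dimensional $\Lambda$-vector spaces on $M$.

### 5.1 A Lipschitz family of valuations

Choose finitely many coordinate balls $U_i$, with a flat basis of $V$ on each. Choose Lipschitz subanalytic functions $\varphi_i\colon M\to[0,1]$ with $\mathrm{supp}\,\varphi_i\subset U_i$ and $\max_i\varphi_i=1$.

Let $\nu_i(v)$ be the least valuation of a coordinate of $v$ in the $i$-th basis. By compactness, there is $D>0$ with $|\nu_i-\nu_j|\le D$ on nonzero vectors over $\mathrm{supp}\,\varphi_i\cap\mathrm{supp}\,\varphi_j$. For $v\in V_x$, put
$$\nu_x(v)=\min\{\nu_i(v)-2D\varphi_i(x)\mid x\in\mathrm{supp}\,\varphi_i\}.$$

An index with $\varphi_i(x)<1/2$ can be omitted from this minimum, by comparison with an index where $\varphi_j(x)=1$. So near any point we have
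$$\nu_x(v)=\min_{j\in J}\big(\mathrm{val}\,\ell_j(v)+g_j(x)\big).\tag{5.1}$$
Here $J$ is finite, the $\ell_j$ are flat linear forms spanning the dual of $V$, and the $g_j$ are Lipschitz and subanalytic.

Call $B\subset J$ *optimal at $x$* if $(\ell_b)_{b\in B}$ is a basis which minimizes
$$\mathrm{val}\det(\ell_b)_{b\in B}+\sum_{b\in B}g_b(x).$$
The next lemma is a standard property of valuated matroids [DW].

**Lemma 5.1.** *If $B$ is optimal at $x$, the minimum in (5.1) can be taken over $B$ alone.*

*Proof.* Write $\ell_j=\sum_{b\in B}c_{jb}\ell_b$. By Cramer's rule, $c_{jb}$ is the ratio of the determinant with $b$ replaced by $j$ to the determinant for $B$. Optimality gives $\mathrm{val}\,c_{jb}+g_j(x)\ge g_b(x)$. Now apply the ultrametric inequality. ∎

### 5.2 The associated object

Let $F$ be the subsheaf of the pullback of $V$ to $M\times\mathbb R_t$ with stalks
$$F_{(x,t)}=\{v\in V_x\mid\nu_x(v)>t\}.$$
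The condition is open, and it is preserved by $\mathbb K$-linear combinations. So $F$ is a sheaf of $\mathbb K$-vector spaces. Multiplication by $T^c$ makes it equivariant. Put $E_V=F[1]$.

**Lemma 5.2.** *The stalks of $E_V$ are finite, and $\Psi E_V\cong V$.*

*Proof.* First let $F_0$ be the sheaf on $\mathbb R_t$ with stalks $\{f\in\Lambda\mid\mathrm{val}f>t\}$. The monomials give an exact sequence of equivariant sheaves
$$0\to\bigoplus_c\mathbb K_{t<c}\to F_0\to(\Lambda/\mathbb K[\mathbb R])_{\mathbb R_t}\to0 .$$
Constant sheaves vanish in $\mathcal N$, so $F_0[1]\cong\mathbf 1$.

Under this isomorphism, multiplication by $f\in\Lambda_0$ is the endomorphism $f$ of $\mathbf 1$. For monomials this is the definition of $T^a$. For a series it follows by truncation, since $\Lambda_0$ is $T$-adically separated. On $F$ as well, the natural endomorphism $T^a$ is multiplication by $T^a$.

On a small ball $U$, choose a flat basis $e_1,\dots,e_r$ with $\nu_x(e_i)\ge0$ for all $x\in U$. It gives an inclusion $\mathbb K_U\otimes F_0^{\oplus r}\to F|_U$. For large $a$, multiplication by $T^a$ gives a map back, and both composites are $T^a$. Hence $E_V|_U\cong_\Lambda\mathbb K_U\otimes\mathbf 1^{\oplus r}$.

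For $v\in V(U)$ and large $a$, multiplication by $T^av$ is a map $\mathbb K_U\otimes F_0\to F|_U$. Dividing it by $T^a$ gives a section of $H^0\Psi E_V$ which does not depend on $a$. This defines a $\Lambda$-linear map $V\to H^0\Psi E_V$. By the preceding paragraph it is an isomorphism, and $\Psi E_V$ has no other cohomology. ∎

### 5.3 The microsupport

**Proposition 5.3.** *The set $\mu\mathrm{supp}(E_V)$ lies in a compact subanalytic isotropic set.*

*Proof.* Both boundedness and isotropy can be checked near a point $x_0\in M$.

*Boundedness.* In a chart, extend the functions $g_j$ to $c$-Lipschitz functions on $\mathbb R^n$. Let $\gamma=\{t\le-c|x|\}$. For every flat $v$, the set $\{t<\nu_x(v)\}$ is open and invariant under addition of $\gamma$. So $F$ is the pullback of a sheaf for the $\gamma$-topology. By [KS, §3.5 and Proposition 5.2.3],
$$\mathrm{SS}(F)\subset\{|\xi|\le c\tau\}.$$

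*Normalization.* Replace $\ell_j$ by $T^{g_j(x_0)}\ell_j$, so that we may assume $g_j(x_0)=0$. Choose a ball $U$ around $x_0$ on which $|g_j|<1$. Take it so small that every set which is optimal at a point of $U$ is optimal at $x_0$. This is possible because $J$ is finite and optimality is a closed condition.

Use one set optimal at $x_0$ to identify $V|_U$ with $\Lambda^r$. Then all $\ell_j$ have coefficients in $\Lambda_0$. Every set $B$ optimal at $x_0$ gives a matrix $\ell_B\in GL_r(\Lambda_0)$. Write $\bar\ell_j\colon\mathbb K^r\to\mathbb K$ for the constant term of $\ell_j$.

Let $\Gamma\subset\mathbb R_{\ge0}$ be the monoid generated by the exponents which occur in the matrices $\ell_B^{-1}$. It has finitely many elements in each bounded interval.

*A filtration.* Put $V^{\ge a}=T^a\Lambda_0^r$, and work over $U\times(-m,m)$. There $F$ contains the constant sheaf $V^{\ge m+1}$.

For a finite set $A\subset\mathbb R$, let $V_A$ consist of the vectors whose exponents below $m+1$ all lie in $A+\Gamma$. The sheaf $F$ is the filtered union of the subsheaves $F\cap V_A$. Intersecting with the $V^{\ge a}$ gives a finite filtration of $F\cap V_A$, whose smallest term is $V^{\ge m+1}$. The other graded pieces are indexed by $a\in A+\Gamma$ with $a<m+1$. Taking the coefficient of $T^a$ makes each of them a subsheaf of the constant sheaf $\mathbb K^r$.

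We claim that the stalk at $(x,t)$ of the piece indexed by $a$ is
$$\{w\in\mathbb K^r\mid\bar\ell_b(w)=0\text{ for all }b\in B\text{ with }a+g_b(x)\le t\},\tag{5.2}$$
where $B$ is any set optimal at $x$.

Suppose that $v=T^aw+(\text{higher terms})$ lies in $F_{(x,t)}$. If $\bar\ell_b(w)\ne0$, then $\mathrm{val}\,\ell_b(v)=a$, and so $a+g_b(x)>t$. Thus $w$ belongs to (5.2).

Conversely, let $w$ belong to (5.2). Define $v$ by $\ell_b(v)=T^a\bar\ell_b(w)$ for $b\in B$. Its exponents lie in $a+\Gamma$, and its coefficient of $T^a$ is $w$. By Lemma 5.1, $\nu_x(v)>t$. This proves the claim.

*Isotropy.* By (5.2), all these graded pieces are translates in $t$ of one subsheaf $G$ of $\mathbb K^r$ on $U\times\mathbb R$. The stalk of $G$ is a fixed subspace on each member of a finite subanalytic partition. Hence $G$ is $\mathbb R$-constructible. It is locally constant where $|t|>1$.

The microsupport of a filtered colimit lies in the closure of the union of the microsupports. So, over a smaller closed ball, $\mu\mathrm{supp}(E_V)$ lies in the projection to $T^*M$ of
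$$\mathrm{SS}(G)\cap\{\tau=1,\ |\xi|\le c\}.$$
Over that ball this set is compact and subanalytic, and $\xi\,dx+dt$ vanishes on its strata [KS, Theorem 8.4.2]. Its projection is therefore compact, subanalytic and isotropic. Finitely many such balls cover $M$. ∎

### 5.4 Conclusion

*Proof of Theorem 1.2.* By Lemma 5.2 and Proposition 5.3, every local system of finite rank is the image of a holonomic object with compact microsupport. Every object of $\mathrm{Loc}(M;\Lambda)$ is an iterated cone of shifts of such local systems. Since $\Psi$ is fully faithful, these cones lift to cones of holonomic objects. Compactness of the microsupport is preserved by cones. ∎

The argument of Fukaya–Seidel–Smith [FSS] and Nadler [Nad] now applies to singular and non-exact supports.

**Corollary 5.4.** *Let $M$ be simply connected, and let $E$ be holonomic with compact microsupport. Suppose that $\mathrm{End}(E)\otimes\Lambda$ has no negative cohomology and has $H^0=\Lambda$. Then $E$ is $\Lambda$-isomorphic to a shift of the zero section object $\mathbb K_M\otimes\mathbf 1$.*

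*Proof.* The cohomology sheaves of $V=\Psi E$ are constant. Let $a\le b$ be the extreme degrees in which they are nonzero. A nonzero map $H^bV\to H^aV$ gives a morphism $V\to V[a-b]$ which is nonzero on cohomology. Hence $a=b$. The condition on $H^0$ then forces rank one. ∎

## 6. Smooth and holonomic objects

### 6.1 An obstruction at infinity

In an analytic chart, and for small $\delta>0$, consider the hypersurface
$$H=\{0<x_1<\delta,\ \ x_2=x_1^{5/3},\ \ |x_i|<\delta\text{ for }i\ge3\}.$$
Its closure is compact and subanalytic.

**Lemma 6.1.** *The hypersurface $H$ is not covered by the fronts of finitely many compact smooth Legendrian submanifolds of $S^*M$.*

*Proof.* Suppose that it is. Take any nonempty open subset $H'\subset H$.

The points where a front projection is not an immersion have an image of zero $(n-1)$-dimensional measure. The rest of the fronts is a countable union of smooth hypersurfaces. So one of these, say $P$, meets $H'$ in a set of positive measure.

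A smooth function has vanishing differential almost everywhere on its zero set. Applying this repeatedly shows that $P$ and $H$ have the same $3$-jet at some point of $H'$. The Legendrian over $P$ is a conormal lift of $P$. Thus one of the given Legendrians has the same $2$-jet as a conormal lift of $H$ at a point over $H'$.

Use the slopes $\partial x_2/\partial x_i$ as fiber coordinates. A conormal lift of $H$ is then the product of an open cube with the curve
$$p\longmapsto\big((3p/5)^{3/2},\ (3p/5)^{5/2},\ p\big),\qquad p>0 .$$
The curvature of this curve tends to infinity as $p\to0$. Taking $H'$ near $x_1=0$ contradicts the boundedness of the second fundamental forms of the given compact Legendrians. ∎

*Proof of Theorem 1.3(1).* Let $F$ have microsupport in a smooth end-conic Lagrangian $L$. Its boundary at infinity $\partial L$ is a compact smooth Legendrian. Away from the front of $\partial L$, the microsupport of $F$ is locally bounded. By Proposition 3.2, $\Psi F$ is locally constant there.

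Local constancy on an open set is preserved by cones and direct summands. So if $E$ lies in the thick subcategory generated by such objects, then $\Psi E$ is locally constant outside finitely many fronts.

Take $E=\mathbb K_{\overline H}\otimes\mathbf 1$. By Lemma 4.2, $\Psi E=\Lambda_{\overline H}$, which is not locally constant near any point of $H$. Lemma 6.1 shows that $E$ is not in that subcategory.

This object also has finite microlocal rank, so it is holonomic in the sense of [IK]. Their conjecture is stated with a doubling variable $u$. For $u<\infty$, the specialization $\mathrm{Sp}_\infty$ is $\Lambda_0$-linear, does not enlarge $\mu\mathrm{supp}$, and is a left inverse of doubling [IK, §§3.5, 6.2]. So the doubling of $E$ is a counterexample to their statement. ∎

### 6.2 Generation by embedded graphs

The following is a version of the standard branes of [NZ] with bounded primitive.

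**Lemma 6.2.** *Let $U\subset M$ be open and subanalytic. Then $\mathbb K_U\otimes\mathbf 1$ is $\Lambda$-isomorphic to a rank one quantization of an exact graph over $U$ which is closed in $T^*M$.*

*Proof.* For $U=M$, take the zero section. Otherwise choose a subanalytic $C^1$ function $m\ge0$ on $M$ which is positive exactly on $U$ [DM]. The Łojasiewicz gradient inequality [Kur] gives $|dm|\ge c\,m^\theta$ where $m$ is small and positive, for some $c>0$ and $\theta<1$.

For $0<\varepsilon<1-\theta$, the function $m^\varepsilon$ tends to $0$ at $\partial U$, and the norm of its differential tends to infinity there. Fine $C^1$ approximation gives a positive smooth function $f$ on $U$ with the same two properties. In particular, the graph $L$ of $-df$ is closed in $T^*M$.

Put $Q=\mathbb K_{\{x\in U,\ t\ge f(x)\}}$. It is the colimit, as $\delta\to0$, of the sheaves $\mathbb K_{\{f>\delta,\ t\ge f\}}$. For small $\delta$, the level $\{f=\delta\}$ is regular. The covectors of this sheaf with $\tau=1$ then lie in $L$, or have the form $-\lambda\,df$ with $\lambda\ge1$ over that level. The latter leave every compact set as $\delta\to0$. Hence the object $Q\star\mathbf 1$ has microsupport $L$, and it has rank one along $L$.

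Choose $a\ge\sup f$. The inequalities $0\le f\le a\le f+a$ give maps between $\mathbb K_U\otimes\mathbf 1$ and $Q\star\mathbf 1$ whose composites are $T^a$. ∎

*Proof of Theorem 1.3(2).* By the proof of Theorem 1.1, every holonomic object is, over $\Lambda$, an iterated cone of shifts of objects $\mathbb K_U\otimes\mathbf 1$ with $U$ an open star. Apply Lemma 6.2 to each of them. ∎
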